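\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bT}{{\bf T}}
\newcommand{\Qab}{\QQ^{\mathrm{ab}}}
\newcommand{\Zab}{\ZZ^{\mathrm{ab}}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
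\newtheorem{corollary}{Corollary}[section]
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Finite subgroups and cyclotomic integers]
{Finite subgroups of simple algebraic groups and cyclotomic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bH$ be a split simple algebraic group, and let $\Zab$ be the ring of all cyclotomic integers. We prove that every finite subgroup of $\bH(\CC)$ is conjugate into $\bH(\Zab)$ if and only if $\bH$ has type $A_n$ or $B_2$. For adjoint $\bH$, the integers of an extension of $\Qab$ of absolutely bounded degree always suffice. For the family of symplectic groups, we determine exactly which extensions of $\Qab$ suffice.
\end{abstract}

\maketitle

\section{Introduction}

The absolute Galois group acts on the characters of a finite group of exponent $m$ through $\Gal(\QQ(\zeta_m)/\QQ)$. For finite reductive groups with connected center, Srinivasan and Vinroot \cite{SrVi} described this action by means of the Jordan decomposition of characters. By Brauer's theorem, the field $\QQ(\zeta_m)$ also suffices for writing down the representations.

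It is an old question whether the ring $\ZZ[\zeta_m]$ suffices as well. Cliff, Ritter, and Weiss \cite{CRW} proved this for solvable groups. Knapp and Schmid \cite{KnSc} gave a reduction to quasisimple groups, and used Iwasawa theory to obtain a qualitative result for all finite groups. In particular, it is known that every finite subgroup of $\GL_n(\CC)$ is conjugate into $\GL_n(\Zab)$, where $\Zab=\bigcup_N\ZZ[\zeta_N]$.

In this paper we determine how far this principle extends to the other simple algebraic groups. Let $\bH$ be a simple Chevalley group over $\ZZ$, of any isogeny type. We call a finite subgroup of $\bH(\CC)$ \emph{realizable} over a ring $R\subseteq\CC$ if it is $\bH(\CC)$-conjugate to a subgroup of $\bH(R)$. We prove the following.

\begin{thm}[Theorems \ref{MainThm} and \ref{Bounded}]
Every finite subgroup of $\bH(\CC)$ is realizable over $\Zab$ if and only if $\bH$ has type $A_n$ or $B_2$. In every other type, there is a finite subgroup which is realizable over $\Qab$ but not over $\Zab$.

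There is an absolute constant $d$ such that, if $\bH$ is adjoint, then each finite subgroup of $\bH(\CC)$ is realizable over the integers of some extension of $\Qab$ of degree at most $d$.
\end{thm}

For symplectic groups we obtain a sharp statement. Theorem \ref{Quad} shows that all symplectic representations of all groups of exponent $m$ are realizable over the integers of one explicit extension of $\QQ(\zeta_m)$ of degree at most two. Corollary \ref{MainCor} shows that this extension is needed at every odd prime. The examples there are characters of $\SO_7(q)$, chosen through their Jordan decomposition, which are real-valued but have no self-dual lattice over any ring of cyclotomic integers. We do not settle the question about $\ZZ[\zeta_m]$ for $\GL_n$.

Several ingredients come from earlier work. That a finite subgroup of a $p$-adic group becomes integral after a ramified extension was observed by Larsen \cite{La} and Serre \cite{Se}. The almost self-dual lattices in Lemma \ref{Midpoint} are classical, see \cite{SiZa}. The method of Lemma \ref{Chain} is that of Plesken \cite{Pl}. For even orthogonal groups, discriminants can already obstruct realizability over the \emph{field} $\Qab$, as computations of Nebe and Parker \cite{NePa} show. The obstructions found here are purely integral. The classification of finite simple groups is not used.

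Section \ref{Prelims} contains the facts on lattices which we need. In Section \ref{Chars} we study the lattices in certain characters of finite reductive groups. In Section \ref{Subgroups} we treat the groups of rank at least three and the types $G_2$ and $B_2$. The theorems are proved in Section \ref{MainResults}.

\section{Preliminaries on Lattices} \label{Prelims}

Throughout, $\Gamma$ is a finite group, $\cO_K$ is the ring of integers of a field $K$, and $\bT$ is a split maximal torus of $\bH$. We identify $C_2$ with $B_2$ and $D_3$ with $A_3$. When working at a prime $\ell$, we identify $\CC$ with $\overline{\QQ}_\ell$ by a field isomorphism, which may be chosen to extend any given embedding of a number field. We write $\QQ_\ell^{\nr}$ for the maximal unramified extension of $\QQ_\ell$. Every cyclotomic field lies in some $\QQ_\ell^{\nr}(\zeta_{\ell^a})$.

Let $\beta$ be a nondegenerate $\Gamma$-invariant symmetric or alternating form on a module $V$. For a lattice $\Lambda\subset V$, we denote the dual lattice by $\Lambda^{\#}$, and we call $\Lambda$ \emph{unimodular} if $\Lambda^\#=\Lambda$. We will use three standard facts.
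\begin{itemize}
\item Two homomorphisms from $\Gamma$ to $\Sp_N(\CC)$, or to $\mathrm{O}_N(\CC)$, are conjugate in that group if they have the same character.
\item If $V$ is defined over $K\subseteq\CC$, then it has a nondegenerate invariant form over $K$ with the same symmetry as $\beta$.
\item A unimodular alternating lattice over a Dedekind domain has a symplectic basis. Indeed, it is an orthogonal sum of planes $\mathfrak a\oplus\mathfrak a^{-1}$, and these are free.
\end{itemize}

The first lemma is known (see \cite{Bru,KnSc}), and we include the short proof.

\begin{lemma} \label{Power}
Let $n\geq1$. Every ideal class of a cyclotomic field becomes an $n$th power in a larger cyclotomic field. Every finite subgroup of $\GL_n(\CC)$ or $\SL_n(\CC)$ is realizable over $\Zab$.
\end{lemma}
\begin{proof}
Enlarge the field $K$ so that $\zeta_n\in K$. The class contains an unramified prime $\fp$ of degree one whose residue characteristic $p$ does not divide $n$. Then $p\equiv1\pmod n$, and $\fp$ becomes a $(p-1)$st power in $K(\zeta_p)$.

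A finite subgroup of $\GL_n(\CC)$ is defined over a cyclotomic field, where it stabilizes a lattice $\Lambda$. After enlarging the field, the Steinitz class of $\Lambda$ is that of an ideal $\mathfrak a^n$, and then $\mathfrak a^{-1}\Lambda$ is free. The conjugating matrix may be scaled to have determinant $1$.
\end{proof}

\begin{lemma} \label{Midpoint}
Let $\cO\subseteq\cO'$ be discrete valuation rings with fraction fields $F\subseteq F'$ and even ramification index. If $(V,\beta)$ is defined over $F$, then $V\otimes F'$ contains a unimodular $\Gamma$-lattice.
\end{lemma}
\begin{proof}
Let $\pi$ be a uniformizer of $\cO$, and let $\Lambda$ be maximal among the $\Gamma$-lattices with $\Lambda\subseteq\Lambda^\#$. Let $j\geq0$ be minimal with $\pi^j\Lambda^\#\subseteq\Lambda$. If $j\geq2$, then $\beta$ is integral on $\Lambda+\pi^{j-1}\Lambda^\#$, contrary to maximality. So $\pi\Lambda^\#\subseteq\Lambda$.

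Now extend scalars to $\cO'$, and write $\pi\cO'=\rho^2\cO'$. There is a basis $\{x_i,y_k\}$ of $\Lambda^\#$ such that $\{x_i,\pi y_k\}$ is a basis of $\Lambda$. The $\Gamma$-lattice $\Lambda+\rho\Lambda^\#$ and its dual $\Lambda^\#\cap\rho^{-1}\Lambda$ both have basis $\{x_i,\rho y_k\}$.
\end{proof}

At a prime not dividing $|\Gamma|$, an absolutely irreducible module has a single lattice up to scaling, so some multiple of $\beta$ is unimodular there. The next result says that one multiple serves for all of these primes.

\begin{proposition} \label{Scale}
Let $\Gamma$ have exponent $m$, let $K=\QQ(\zeta_m)$, and let $V$ be a self-dual irreducible $K\Gamma$-module. The invariant form $\beta$ can be scaled so that $V\otimes K_\fp$ contains a unimodular $\Gamma$-lattice for every prime $\fp\nmid m$.
\end{proposition}
\begin{proof}
Let $\chi$ be the character of $V$. By Solomon's induction theorem \cite[Chapter 8]{Is}, we have $1_\Gamma=\sum a_\Delta\Ind_\Delta^\Gamma 1$, with $a_\Delta\in\ZZ$ and each $\Delta$ hyperelementary. Hence $1=\sum a_\Delta\langle\chi_\Delta,\chi_\Delta\rangle$, and some $\langle\chi_\Delta,\chi_\Delta\rangle$ is odd. The non-real constituents of $\chi_\Delta$ occur in pairs. So there is a self-dual irreducible $K\Delta$-module $W$ for which $M=\Hom_\Delta(W,V)$ has odd dimension $k$.

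A finite supersolvable subgroup of a compact Lie group normalizes a maximal torus \cite{BoSe}. We apply this to the image of $\Delta$ in the compact orthogonal or symplectic group of $W$. The weight spaces are lines, they are permuted transitively by $\Delta$, and the form pairs each of them with exactly one of them. Thus $W$ is induced from a linear character, and in the induced basis the invariant form has a monomial Gram matrix. By transitivity, the nonzero entries differ by roots of unity. So $W$ has an invariant form $\beta_W$ and a $\Delta$-lattice $\Lambda_W$ over $\cO_K$ which is unimodular for $\beta_W$.

On the isotypic component $W\otimes M$ of $V$, we have $\beta=\beta_W\otimes b$ for a nondegenerate form $b$ on $M$. Since $k$ is odd, after multiplying $\beta$ by $\det b$ we may assume that $\det b$ is a square.

Let $\fp\nmid m$, and let $\Lambda$ be a $\Gamma$-lattice in $V\otimes K_\fp$. Then $\Lambda$ is unimodular for $c\beta$, for some $c\in K_\fp^\times$. As $|\Delta|$ is a unit at $\fp$, the $W$-isotypic part of $\Lambda$ is an orthogonal summand of the form $\Lambda_W\otimes\Lambda_M$. Hence $\Lambda_M$ is unimodular for $cb$, and $c^k\det b$ has even valuation. So $c$ has even valuation, and a multiple of $\Lambda$ is unimodular for $\beta$.
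\end{proof}

\section{Characters of Finite Reductive Groups} \label{Chars}

In this section $\ell$ is an odd prime, and $q$ is a prime power with $q\equiv-1\pmod{4\ell}$.

\subsection{A character of the unitary group}

Let $L=\GU_3(q)$, with Borel subgroup $TU$, where $T$ consists of the matrices $\mathrm{diag}(a,b,a^{-q})$ with $a\in\FF_{q^2}^\times$ and $b^{q+1}=1$. Let $\lambda$ be a character of $\GU_1(q)$ of order $\ell$, viewed as a character of the Levi subgroup $M=\GU_2(q)\times\GU_1(q)$. Lusztig induction gives an irreducible character $\eta=R_M^L(\lambda)$ of degree $q^2-q+1$, with values in $\QQ(\zeta_\ell)$. We need two known properties of $\eta$, for which see \cite{Ge}.
\begin{itemize}
\item The space of $U$-fixed vectors is a line, on which $T$ acts by $\lambda(b)$. In particular, $\eta$ is afforded over $\QQ(\zeta_\ell)$.
\item The reduction of $\eta$ modulo $\ell$ is $1+\varphi$, where $\varphi$ is absolutely irreducible of degree $q^2-q$. It is the reduction of the cuspidal unipotent character.
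\end{itemize}

\begin{lemma} \label{Chain}
Let $F/\QQ_\ell(\zeta_\ell)$ be a finite extension with ramification index $d$ and uniformizer $\pi$. Up to isomorphism, the $\cO_FL$-lattices affording $\eta$ form a list $\Lambda_0,\dots,\Lambda_d$, such that the composites of homomorphisms $\Lambda_i\to\Lambda_j\to\Lambda_i$ generate the ideal $\pi^{|i-j|}\cO_F$. The reduction of $\Lambda_0$ is not semisimple.
\end{lemma}
\begin{proof}
Write $\cO=\cO_F$. Let $V$ afford $\eta$ over $F$, and let $A$ be the image of $\cO L$ in $\End(V)$. Put $e=|U|^{-1}\sum_{u\in U}u$ and $f=1-e$. Then $eV=Fv$ is a line, and $e$ annihilates $\varphi$.

Fix a stable lattice $\Lambda$ and put $P=f\Lambda$. Since $\varphi$ is absolutely irreducible, Nakayama's lemma gives $fAf=\End(P)$. After scaling $v$, we therefore have
$$ fAe=\Hom(\cO v,P),\qquad eAf=\pi^{h}\Hom(P,\cO v)$$
for some $h\geq0$. Up to scaling, the stable lattices are exactly
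$$\Lambda_j=\pi^j\cO v\oplus P,\qquad 0\leq j\leq h.$$
We have $h\geq1$, since $\eta$ is reducible modulo $\ell$. All homomorphisms between these lattices are scalars, which gives the assertion on composites. The only stable lattice strictly between $\pi\Lambda_0$ and $\Lambda_0$ is $\Lambda_1$, so the reduction of $\Lambda_0$ is not semisimple.

It remains to show that $h=d$. Since $eAfAe=\pi^h\cO e$, the map $g\mapsto ege$ induces a homomorphism $L\to(\cO/\pi^h)^\times$. This is trivial on the perfect group $\SU_3(q)$. But $\mathrm{diag}(a,a^{q-1},a^{-q})\in\SU_3(q)$ acts on $v$ by $\lambda(a^{q-1})$, which equals $\zeta_\ell$ for suitable $a$. Thus $\pi^h$ divides $1-\zeta_\ell$, and so $h=1$ when $F=\QQ_\ell(\zeta_\ell)$. The formation of $A$ commutes with extension of scalars, so $h=d$ in general.
\end{proof}

\subsection{Jordan decomposition}

Let $G=\SO_7(q)$, the group of rational points of a reductive group $\bG$ with trivial center. Its dual is $\Sp_6(q)$. Let $t\in\Sp_6(q)$ satisfy $t^2=-1$. The centralizer of $t$ is a Levi subgroup, and its group of rational points is $\GU_3(q)$ because $q\equiv3\pmod 4$. We take $L$ to be the dual Levi subgroup of $G$. Let $u$ be the element of order $\ell$ dual to $\lambda$, and put
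$$\chi=\pm R_L^G(\hat t\,\eta)=\pm R_M^G(\widehat{tu}).$$
This is the irreducible character with Jordan decomposition $(tu,1)$. By \cite[Theorem 5.1]{SrVi}, its complex conjugate has Jordan decomposition $((tu)^{-1},1)$. Semisimple elements of $\Sp_6(q)$ are conjugate to their inverses, so $\chi$ is real-valued.

We use the following theorem of Bonnaf\'e and Rouquier \cite[Th\'eor\`eme B$'$]{BoRo}. Let $F$ be a finite extension of $\QQ_\ell(\zeta_{|G|})$. As $t$ is an $\ell'$-element whose centralizer is dual to $L$, the map $\pm R_L^G$ is induced by an $\cO_F$-linear Morita equivalence between the sums of blocks of $\cO_FL$ and $\cO_FG$ attached to $t$.

\begin{proposition} \label{SO7}
Let $F$ be a finite extension of $\QQ_\ell(\zeta_{|G|})$. Then $\chi$ is afforded by an $\cO_FG$-lattice isomorphic to its dual if and only if the ramification index $d$ of $F/\QQ_\ell(\zeta_\ell)$ is even.
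\end{proposition}
\begin{proof}
By the Morita equivalence, Lemma \ref{Chain} also describes the lattices $\Lambda_0,\dots,\Lambda_d$ affording $\chi$. Duality permutes these and preserves the numbers $|i-j|$. So it is either the identity or the map $j\mapsto d-j$.

The equivalence multiplies all degrees by the same constant. The two composition factors of $\chi$ modulo $\ell$ therefore have different degrees, and since $\chi$ is real-valued, each is self-dual. The reduction of $\Lambda_0$ is a nonsplit extension of these factors, and duality exchanges its head and socle. So $\Lambda_0$ is not self-dual, and duality is the map $j\mapsto d-j$. This has a fixed point exactly when $d$ is even.
\end{proof}

\section{Finite Subgroups of Simple Algebraic Groups} \label{Subgroups}

\subsection{Groups of rank at least three}

Put $\omega=\zeta_3$ and $\delta=\omega-\omega^2$, so that $\delta^2=-3$. On a space with basis $e_j$, $j\in\ZZ/3\ZZ$, define
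$$Xe_j=e_{j+1},\quad Ye_j=\omega^je_j,\quad De_j=\omega^{j^2}e_j,\quad \Phi e_j=\delta^{-1}\sum_k\omega^{jk}e_k.$$
Then $\Phi^2=-J$, where $Je_j=e_{-j}$. The group $R=\langle X,Y\rangle$ is extraspecial of order $27$. Its normalizer in $\SL_3(\CC)$ is the solvable group $\Gamma_0=\langle R,\Phi,\zeta_9D\rangle$ of order $648$, where $\zeta_9^3=\omega$.

Let $\theta$ be the inverse transpose map. It stabilizes $R$, and so also $\Gamma_0$. Let $\Sigma$ be the subgroup of $\Aut(\PGL_3)=\PGL_3\rtimes\langle\theta\rangle$ generated by $\theta$ and the image of $\Gamma_0$. Its elements are defined over $\QQ(\omega)$.

\begin{lemma} \label{Hessian}
Let $K=\QQ_3^{\nr}(\zeta_{3^a})$ with $a\geq1$, and let $\cO=\cO_K$. No conjugate of $\Sigma$ in $\Aut(\PGL_3)(\overline K)$ lies in $\PGL_3(\cO)\rtimes\langle\theta\rangle$.
\end{lemma}
\begin{proof}
We first show that $\Sigma$ has trivial centralizer. A centralizing element induces an automorphism of $\SL_3$ which multiplies $X$ and $Y$ by scalars. It fixes $[X,Y]$, which generates the center, so it is inner. It is then induced by an element of $R$. Since $J$ inverts $R/Z(R)$, that element is central.

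Suppose that $y\Sigma y^{-1}\subseteq\PGL_3(\cO)\rtimes\langle\theta\rangle$. For $\sigma\in\Gal(\overline K/K)$, the element $y^{-1}\sigma(y)$ centralizes $\Sigma$. So $y$ is defined over $K$. The group $\Aut(\PGL_3)(K)$ acts on the homothety classes of lattices in $K^3$, with $\theta$ acting as duality for the standard symmetric form. It follows that $\Sigma$ fixes the class of some lattice $\Lambda$. Thus $\Lambda^\#=c\Lambda$ for some $c\in K^\times$. The matrices $\Phi$ and $D$ have finite order, so they stabilize $\Lambda$ itself.

Put $v=e_1-e_2$ and $w=\Phi e_0=\delta^{-1}(e_0+e_1+e_2)$, and let $P=\cO e_0+\cO w$. The eigenspaces of $J$ are $Kv$ and $KP$, and they are orthogonal. We have
$$\Phi e_0=w,\qquad \Phi w=-e_0,\qquad De_0=e_0,\qquad Dw=\omega w+\frac{1-\omega}{\delta}\,e_0 .$$
So $P$ is stable. On its reduction, the only line fixed by $D$ is spanned by $e_0$, and $\Phi$ moves this line. The reduction is therefore irreducible, and every stable lattice in $KP$ is a multiple of $P$. Since $2$ is a unit and $\Lambda$ is stable under $J$, we get $\Lambda=a_1\cO v\oplus a_2P$ with $a_1,a_2\in K^\times$.

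Now $(v,v)=2$, while the Gram matrix of $e_0,w$ is
$$\delta^{-1}\begin{pmatrix}\delta&1\\1&-\delta\end{pmatrix}.$$
Hence $\Lambda^\#=a_1^{-1}\cO v\oplus a_2^{-1}\delta P$. The equation $\Lambda^\#=c\Lambda$ forces $\delta$ to have the same valuation as $(a_2/a_1)^2$. But the valuation of $\delta$ in $K$ is $3^{a-1}$, which is odd.
\end{proof}

\begin{proposition} \label{Rank3}
Suppose $\bH$ has rank at least $3$ and is not of type $A_n$. Then $\bH(\Qab)$ contains a finite solvable group which is not realizable over $\Zab$.
\end{proposition}
\begin{proof}
The Dynkin diagram has a subdiagram of type $B_3$, $C_3$, or $D_4$, and this has a subdiagram of type $A_2$. Let $\bL\supseteq\bT$ be the standard Levi subgroup for the latter, and let $\iota:\SL_3\to\bL$ be the standard homomorphism onto its derived group.

The Weyl groups of types $B_3$, $C_3$, and $D_4$ contain $-1$. So some $n\in\mathrm N_\bH(\bT)(\ZZ)$ acts as $-1$ on the roots of $\bL$. It acts on $\SL_3$ as $\theta$ followed by conjugation by a diagonal matrix with entries $\pm1$, which we may take to have determinant $1$. After multiplying $n$ by the image of this matrix, we may assume that $n$ acts as $\theta$. Note that $n^2\in\bT(\ZZ)$, so $n^4=1$.

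Each root outside $\bL$ is nontrivial on the torus $Z(\bL)^\circ$. So for large $k$, the group $A$ of $2^k$-torsion points of this torus satisfies $C_\bH(A)^\circ=\bL$. Define
$$\Gamma=A\,\iota(\Gamma_0)\,\langle n\rangle.$$
This is a finite solvable subgroup of $\bH(\Qab)$ in which $A$ is normal. Its image in the automorphism group of $\bL/Z(\bL)=\PGL_3$ is $\Sigma$.

Suppose that $g\Gamma g^{-1}\subseteq\bH(\Zab)$. Then $g\Gamma g^{-1}\subseteq\bH(\cO)$, with $\cO$ as in Lemma \ref{Hessian}. As $|A|$ is invertible in $\cO$, the centralizer of $gAg^{-1}$ in $\bH_\cO$ is smooth, and its fibers have reductive identity components \cite[Theorem 2.1]{PrYu}. Its identity component $\bL'$ is therefore a reductive group scheme over $\cO$ \cite[Lemma 2.2.4 and Proposition 3.1.3]{Co}, with geometric generic fiber $g\bL g^{-1}$. Since $\cO$ is strictly henselian, $\bL'$ is split, and its adjoint quotient is isomorphic to $\PGL_3$ over $\cO$.

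The group $g\Gamma g^{-1}$ normalizes $gAg^{-1}$, so it acts on this quotient by $\cO$-automorphisms. These form the group $\PGL_3(\cO)\rtimes\langle\theta\rangle$ \cite[Theorem 7.1.9]{Co}. Over $\overline K$, conjugation by $g$ identifies this action with that of $\Sigma$, which contradicts Lemma \ref{Hessian}.
\end{proof}

\subsection{Type $G_2$}

Here the obstruction lies at the prime $2$. We use the basic properties of Bruhat--Tits buildings as given in \cite[Sections 2 and 3]{Ti}.

Let $\Gamma$ be the group of automorphisms of the classical octonions which permute the standard imaginary units up to sign. It has order $1344$ \cite{Cox}. The sign changes form a normal subgroup $N$ of order $8$, which acts on the octonions by its regular representation, and $\Gamma/N\cong\GL_3(2)$. The group $\Gamma$ is absolutely irreducible on the imaginary octonions, so its centralizer in $G_2$ is trivial.

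\begin{proposition} \label{G2}
If $\bH$ has type $G_2$, then $\Gamma$ is realizable over $\QQ(\zeta_4)$ but not over $\Zab$.
\end{proposition}
\begin{proof}
The rational octonion algebra splits over $\QQ(\zeta_4)$, which gives the first statement. It also splits over $\QQ_2$, so we may regard $\Gamma$ as a subgroup of $\bH(\QQ_2)$.

We first observe that if $K/\QQ_2$ is finite and a conjugate of $\Gamma$ lies in $\bH(\cO_K)$, then its reduction lies in no proper parabolic subgroup. Otherwise, projection to a Levi factor gives a homomorphism $\Gamma\to\GL_2(\overline{\FF}_2)$ which is nontrivial on elements of order $7$. Its semisimplification is trivial on the normal $2$-subgroup $N$, and so embeds the simple group $\GL_3(2)$ in $\GL_2(\overline{\FF}_2)$. This is impossible, since $\GL_3(2)$ has nonabelian Sylow $2$-subgroups.

Suppose that $g\Gamma g^{-1}\subseteq\bH(\cO_K)$, where $K$ is a cyclotomic extension of $\QQ_2$. The ramification index $e$ of $K$ is a power of $2$. As $\Gamma$ has trivial centralizer, $g$ is fixed by $\Gal(\overline K/K)$, and so $g\in\bH(K)$. Thus $\Gamma$ fixes a hyperspecial vertex $y$ of the building over $K$. It fixes no other point. For otherwise it would fix a segment starting at $y$, and its reduction at $y$ would lie in a proper parabolic subgroup.

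Since $\bH$ is simply connected, $\Gamma$ also fixes a vertex $x$ of the building over $\QQ_2$. This building embeds in the one over $K$, so $x=y$. After conjugating in $\bH(\QQ_2)$, we may assume that $x$ is one of the vertices $0$, $\omega_1^\vee/3$, $\omega_2^\vee/2$ of the standard alcove, where the $\omega_i^\vee$ are the fundamental coweights. As $x$ is hyperspecial over $K$, the point $ex$ is a coweight, so $x\neq\omega_1^\vee/3$. The stabilizer of $\omega_2^\vee/2$ in $\bH(\QQ_2)$ has a normal pro-$2$ subgroup with quotient of type $A_1\times A_1$ over $\FF_2$, of order $36$. So it has no element of order $7$. Hence $x=0$ and $\Gamma\subseteq\bH(\ZZ_2)$.

By the Borel--Tits theorem, a subgroup of $\bH(\FF_2)$ with a nontrivial normal $2$-subgroup lies in a proper parabolic subgroup. So $N$ has trivial reduction. Now $\bH(\ZZ_2)$ is the automorphism group of the split octonion algebra $\mathcal C$ over $\ZZ_2$, and for $\nu\in N$ the projections $(1\pm\nu)/2$ preserve $\mathcal C$. Thus $\mathcal C$ is the orthogonal sum of the eight eigenlattices of $N$, each of rank one. This is impossible, since the bilinear form attached to the norm of $\mathcal C$ is even and unimodular.
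\end{proof}

\subsection{Type $B_2$}

\begin{proposition} \label{B2}
Every finite subgroup $\Gamma$ of $\Sp_4(\CC)$ is realizable over $\Zab$.
\end{proposition}
\begin{proof}
Let $V=\CC^4$, write $\bigwedge^2V=1\oplus W$, and let $\overline\Gamma$ be the image of $\Gamma$ in $\SO(W)$.

Suppose first that $W$ is reducible. Its real form has odd dimension, so it is also reducible, and $\overline\Gamma$ stabilizes a nondegenerate line or plane. The preimages of these stabilizers in $\Sp_4$ are, respectively, $\SL_2\wr C_2$ and the image of $\SL_2\times\mathrm O_2$ acting on $\CC^2\otimes\CC^2$. In the first case, $\Gamma$ is conjugate into $\Gamma_1\times\Gamma_2$ or $\Gamma_1\wr C_2$, with each $\Gamma_i\subset\SL_2(\CC)$ finite, and Lemma \ref{Power} applies. In the second case, $\Gamma$ lies in the image of $\Gamma_1\times\Gamma_2$, with $\Gamma_1\subset\SL_2(\CC)$ and $\Gamma_2\subset\mathrm O_2(\CC)$ finite. In a suitable hyperbolic basis, $\Gamma_2$ consists of monomial matrices whose nonzero entries are roots of unity. Applying Lemma \ref{Power} to $\Gamma_1$ and taking the tensor product gives the result.

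Now suppose that $W$ is irreducible, so that $V$ is irreducible. We claim that the character of $W$ is rational-valued. Note that $\overline\Gamma$ contains no nontrivial scalars.
\begin{itemize}
\item If $\overline\Gamma$ has a nontrivial abelian normal subgroup, then this subgroup has five distinct characters on $W$. They are conjugate, and they form a set closed under inversion. So one of them, and hence each of them, is real. The five eigenlines are then orthogonal, and $\overline\Gamma$ is a group of signed permutation matrices.
\item Otherwise, if $\overline\Gamma$ is imprimitive, then it embeds in $S_5$, and so it is $A_5$ or $S_5$.
\item If $\overline\Gamma$ is primitive, then by Brauer's classification of linear groups of degree five \cite{Bra} it is among $A_5$, $S_5$, $A_6$, $S_6$, $\mathrm{PSL}_2(11)$, and $\mathrm{PSp}_4(3)$.
\end{itemize}
The irreducible characters of degree $5$ are rational-valued for the first four of these groups, and non-real for the last two. This proves the claim. By the Brauer--Speiser theorem, $W$ is defined over $\QQ$.

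Let $K=\QQ(\zeta_{|\Gamma|})$, and realize $V$ and its form $\beta$ over $K$. Let $\fp$ lie over an odd prime $\ell$ dividing $|\Gamma|$, and let $\cO$ be the ring of integers of $K_\fp\QQ_\ell^{\nr}$. Its ramification index over $\ZZ_\ell$ is even, so by Lemma \ref{Midpoint} the module $W$ has a unimodular $\overline\Gamma$-lattice over $\cO$. All units of $\cO$ are squares, so $\overline\Gamma$ is conjugate into $\SO_5(\cO)$. The isogeny $\Sp_4\to\SO_5$ is finite \'etale over the strictly henselian ring $\cO$, and hence surjective on $\cO$-points. So $\Gamma$ is conjugate into $\Sp_4(\cO)$. Therefore, over a finite unramified extension of $K_\fp$, the module $V$ has a $\Gamma$-lattice which is a multiple of its dual.

The same conclusion holds at $\fp\mid2$ after adjoining $2$-power roots of unity, by Lemma \ref{Midpoint}. It holds automatically at $\fp\nmid|\Gamma|$. So after replacing $K$ by a larger cyclotomic field, there is a $\Gamma$-lattice $\Lambda$ with $\Lambda^\#=\mathfrak b\Lambda$ for a fractional ideal $\mathfrak b$. By Lemma \ref{Power}, we may assume that $\mathfrak b=c\,\mathfrak c^2$ with $c\in K^\times$. Then $\mathfrak c\Lambda$ is unimodular for $c\beta$, and so has a symplectic basis.
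\end{proof}

\section{Main Results} \label{MainResults}

We begin with the classification.

\begin{theorem} \label{MainThm}
Let $\bH$ be a simple Chevalley group. If $\bH$ has type $A_n$ or $B_2$, then every finite subgroup of $\bH(\CC)$ is realizable over $\Zab$. Otherwise, $\bH(\CC)$ has a finite subgroup which is realizable over $\Qab$ but not over $\Zab$.
\end{theorem}
\begin{proof}
In types $A_n$ and $B_2$, the preimage of a finite subgroup in the simply connected cover $\SL_{n+1}$ or $\Sp_4$ is finite. The covering map is defined over $\ZZ$, so Lemma \ref{Power} and Proposition \ref{B2} give the first statement. In the remaining cases, $\bH$ has rank at least $3$ or type $G_2$, and Propositions \ref{Rank3} and \ref{G2} apply.
\end{proof}

For adjoint groups the failure is bounded, independently of the rank and of the finite subgroup.

\begin{theorem} \label{Bounded}
There is an absolute constant $d$ with the following property. If $\bH$ is a simple adjoint Chevalley group and $\Gamma\subset\bH(\CC)$ is finite, then $\Gamma$ is realizable over $\cO_E$ for some extension $E/\Qab$ of degree at most $d$.
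\end{theorem}
\begin{proof}
By Theorem \ref{MainThm}, we may assume that $\bH$ is not of type $A_n$. Then the quotient $\Omega$ of the coweight lattice $X_*(\bT)$ by the coroot lattice has order at most $4$.

We first realize $\Gamma$ over a field of bounded degree over $\Qab$. In the classical types, take the preimage of $\Gamma$ in $\Sp_N$ or $\SO_N$. The natural module and an invariant form are defined over $\Qab$. The Brauer group of $\Qab$ is trivial, so all ternary quadratic forms over it are isotropic. The invariant form therefore becomes the standard split form over an extension of degree at most $2$. In the orthogonal case, we multiply the conjugating element by a rational reflection, if necessary, to place it in $\SO_N$.

In the five exceptional types, embed $\bH$ in $\GL_N$ by the adjoint representation. Choose $\rho:\Gamma\to\GL_N(\Qab)$ equivalent to the inclusion, and put
$$\mathcal X=\{x\in\GL_N\mid x^{-1}\rho(\Gamma)x\subseteq\bH\}.$$
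This variety is defined over $\Qab$ by polynomials of bounded degree in the entries of $x$ and $x^{-1}$. By B\'ezout's inequality, the sum of the degrees of its irreducible components is bounded, independently of the number of polynomials. So each component is defined over an extension of bounded degree. Intersecting with a linear subspace gives a point on it over a further extension of bounded degree. Since $H^1(\Gamma,\mathrm{Lie}\,\bH)=0$, the $\bH$-conjugacy classes in $\Hom(\Gamma,\bH)$ are open. Hence the class of $x^{-1}\rho x$ is constant on each component, and one component gives the class of the inclusion.

We may now assume that $\Gamma\subset\bH(k)$, where $k$ is a number field and $[k\Qab:\Qab]$ is bounded. Let $S$ be the finite set of primes $v$ with $\Gamma\not\subset\bH(\cO_v)$. For $v\in S$, the group $\Gamma$ stabilizes a facet of the building of $\bH(k_v)$, and permutes the types of its vertices through $\Omega$. So it fixes the barycenter of a set of at most four vertices. The vertices of the standard alcove are $0$ and the points $\omega_i^\vee/m_i$, where the coefficients $m_i$ of the highest root are at most $6$. Thus $\Gamma$ fixes a point conjugate to a point of $\frac1{720}X_*(\bT)$.

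Replace $k$ by an extension of degree $720$ which is totally ramified at all primes of $S$. This fixed point then becomes conjugate to the origin, so that
$$g_v^{-1}\Gamma g_v\subset\bH(\cO_v)\quad\text{for some } g_v\in\bH(k_v).$$
Let $\psi:\widetilde\bH\to\bH$ be the simply connected cover. By the Bruhat decomposition, $g_v\in\psi(\widetilde\bH(k_v))\,\bT(k_v)$. Make a further extension of degree $12$, totally ramified at $S$. As $12$ annihilates $\Omega$, we then have $g_v\in\psi(\widetilde\bH(k_v))\,\bT(\cO_v)$. So we may assume that $g_v=\psi(s_v)$. Put $s_v=1$ for $v\notin S$.

By strong approximation for the split simply connected group $\widetilde\bH$, there is $s\in\widetilde\bH(k)$ with $s^{-1}s_v\in\widetilde\bH(\cO_v)$ for all finite $v$. Then $\psi(s)^{-1}\Gamma\psi(s)\subset\bH(\cO_k)$, and we take $E=k\Qab$.
\end{proof}

For self-dual representations, the field can be given explicitly in terms of the exponent.

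\begin{theorem} \label{Quad}
Let $\Gamma$ have exponent $m$, and let $K=\QQ(\zeta_m)$. Let $E/K$ be a finite extension in which all primes dividing $m$ have even ramification indices. For example, one may take
$$E=K(\sqrt{\varpi}),\qquad \varpi=\prod_{\ell^a\parallel m}(1-\zeta_{\ell^a}).$$
\begin{enumerate}
\item[(i)] Every orthogonal representation of $\Gamma$ is afforded by an $\cO_E\Gamma$-lattice with a unimodular invariant symmetric form.
\item[(ii)] Every homomorphism $\Gamma\to\Sp_{2n}(\CC)$ is conjugate to one with image in $\Sp_{2n}(\cO_E)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The element $\varpi$ is a uniformizer at each prime of $K$ dividing $m$, so the example satisfies the hypothesis.

The given representation is an orthogonal sum of irreducible self-dual modules and modules of the form $V\oplus V^*$, all of which are defined over $K$. For a summand $V\oplus V^*$, take $\Lambda\oplus\Lambda^*$, where $\Lambda$ is any $\Gamma$-lattice in $V\otimes E$.

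For an irreducible summand, scale the form as in Proposition \ref{Scale}. Then there is a unimodular $\Gamma$-lattice at each prime of $E$ not dividing $m$. By Lemma \ref{Midpoint}, there is also one at each prime dividing $m$. Any global $\Gamma$-lattice is unimodular at all but finitely many primes, and by changing it at these primes we make it unimodular. This proves (i). In case (ii), the resulting lattice has a symplectic basis.
\end{proof}

The characters of Section \ref{Chars} show that the ramification in Theorem \ref{Quad} cannot be avoided at any odd prime.

\begin{corollary} \label{MainCor}
Let $\Qab\subseteq E\subseteq\overline\QQ$. The following are equivalent.
\begin{enumerate}
\item[(i)] For all $n$, every finite subgroup of $\Sp_{2n}(\CC)$ is realizable over $\cO_E$.
\item[(ii)] For every odd prime $\ell$ and every embedding $E\to\overline\QQ_\ell$, the field $E\,\QQ_\ell^{\nr}$ contains $\sqrt{1-\zeta_\ell}$.
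\end{enumerate}
\end{corollary}
\begin{proof}
For odd $\ell$, the tame extensions of $\QQ_\ell^{\nr}(\zeta_\ell)$ are generated by roots of $1-\zeta_\ell$. So a finite extension of this field has even degree exactly when it contains $\sqrt{1-\zeta_\ell}$.

Assume (ii), and let $\Gamma$ have exponent $m$. The space of embeddings of $E$ in $\overline\QQ_\ell$ is compact. So some number field $E_0\subseteq E$ containing $\zeta_{4m}$ satisfies the condition in (ii) for all odd $\ell\mid m$. For these $\ell$, the ramification index of $\QQ(\zeta_m)$ over $\QQ(\zeta_\ell)$ at $\ell$ is odd. Thus $E_0/\QQ(\zeta_m)$ has even ramification indices above $\ell$. It also has even ramification indices above $2$, since $\zeta_{4m}\in E_0$. Theorem \ref{Quad} now gives (i).

Assume (i), and fix $\ell$ and an embedding. Choose a prime $q\equiv-1\pmod{4\ell}$, and let $G$ and $\chi$ be as in Proposition \ref{SO7}. Let $\tau$ be the irreducible character of degree $2$ of the quaternion group $Q_8$. Either $\chi$ or the character $\chi\times\tau$ of $G\times Q_8$ is symplectic. By (i), it has a self-dual lattice over the integers of a number field $E_0\subseteq E$, which we may assume contains $\zeta_{|G|}$.

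Let $F$ be the completion of $E_0$ at the given embedding. Since $\ell$ is odd, $\cO_FQ_8$ acts on the lattice affording $\tau$ through the full matrix ring. So the lattices affording $\chi\times\tau$ correspond to those affording $\chi$, compatibly with duality. In both cases, $\chi$ therefore has a self-dual $\cO_F$-lattice. By Proposition \ref{SO7}, the ramification index of $F/\QQ_\ell(\zeta_\ell)$ is even, which gives (ii).
\end{proof}

\noindent {\bf Remark. } All obstructions in this paper are local. They come from the small tame ramification of cyclotomic fields, and they do not involve class groups. For $\GL_n$ there is no local obstruction, so our examples neither prove nor disprove that $\ZZ[\zeta_m]$ suffices for all linear representations.

\begin{thebibliography}{99}

\bibitem{BoRo} C. Bonnaf\'e and R. Rouquier, Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig, \emph{Publ. Math. IH\'ES} 97 (2003), 1--59.

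\bibitem{BoSe} A. Borel and J.-P. Serre, Sur certains sous-groupes des groupes de Lie compacts, \emph{Comment. Math. Helv.} 27 (1953), 128--139.

\bibitem{Bra} R. Brauer, \"Uber endliche lineare Gruppen von Primzahlgrad, \emph{Math. Ann.} 169 (1967), 73--96.

\bibitem{Bru} A. Brumer, The class group of all cyclotomic integers, \emph{J. Pure Appl. Algebra} 20 (1981), 107--111.

\bibitem{CRW} G. Cliff, J. Ritter, and A. Weiss, Group representations and integrality, \emph{J. Reine Angew. Math.} 426 (1992), 193--202.

\bibitem{Co} B. Conrad, Reductive group schemes, in \emph{Autour des sch\'emas en groupes I}, Panor. Synth\`eses 42/43, Soc. Math. France, 2014.

\bibitem{Cox} H. S. M. Coxeter, Integral Cayley numbers, \emph{Duke Math. J.} 13 (1946), 561--578.

\bibitem{Ge} M. Geck, Irreducible Brauer characters of the $3$-dimensional special unitary groups in non-defining characteristic, \emph{Comm. Algebra} 18 (1990), 563--584.

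\bibitem{Is} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{KnSc} W. Knapp and P. Schmid, An extension theorem for integral representations, \emph{J. Austral. Math. Soc. Ser. A} 63 (1997), 1--15.

\bibitem{La} M. Larsen, Maximality of Galois actions for compatible systems, \emph{Duke Math. J.} 80 (1995), 601--630.

\bibitem{NePa} G. Nebe and R. Parker, Orthogonal stability, \emph{J. Algebra} 614 (2023), 362--391.

\bibitem{Pl} W. Plesken, \emph{Group Rings of Finite Groups over $p$-adic Integers}, Lecture Notes in Math. 1026, Springer, 1983.

\bibitem{PrYu} G. Prasad and J.-K. Yu, On finite group actions on reductive groups and buildings, \emph{Invent. Math.} 147 (2002), 545--560.

\bibitem{Se} J.-P. Serre, Exemples de plongements des groupes $\mathrm{PSL}_2(\FF_p)$ dans des groupes de Lie simples, \emph{Invent. Math.} 124 (1996), 525--562.

\bibitem{SiZa} A. Silverberg and Yu. G. Zarhin, Modular representations arising from self-dual $\ell$-adic representations of finite groups, arXiv:math/9809107.

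\bibitem{SrVi} B. Srinivasan and C. R. Vinroot, Galois group action and Jordan decomposition of characters of finite reductive groups with connected center, \emph{J. Algebra} 558 (2020), 708--727.

\bibitem{Ti} J. Tits, Reductive groups over local fields, \emph{Proc. Sympos. Pure Math.} 33, Part 1, Amer. Math. Soc., 1979, 29--69.

\end{thebibliography}

\end{document}
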